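\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title[Poincar\'e series at zero]{The value at zero of Poincar\'e series\\ for convex cocompact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the value at zero of the meromorphically continued Poincar\'e series of convex cocompact hyperbolic $3$-manifolds of infinite volume. It is the reciprocal of the Euler characteristic if the conformal boundary is connected. In general it is given by the harmonic measures and capacities of the ends. For quasi-Fuchsian groups every real value occurs, and so do poles. This disproves the expectation of Guedes Bonthonneau, Lefeuvre and Weich that the value is locally constant on spaces of Anosov representations. In all dimensions we show that the value is topological if the critical exponent is less than one, and that this bound is sharp.
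\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion-free, non-elementary, convex cocompact group of orientation-preserving isometries of the hyperbolic space $(\HH^{n+1},d)$. We assume throughout that $X=\Gamma\backslash\HH^{n+1}$ is not compact, and write $\chi$ for its Euler characteristic. For $x,y\in\HH^{n+1}$ the {\it Poincar\'e series}
\[\eta(s;x,y)=\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma y)}\]
converges when ${\rm Re}\,s$ exceeds the critical exponent $\delta$. This exponent is less than $n$ and equals the Hausdorff dimension of the limit set $\Lambda$ \cite{Sul79,Sul84}. The series continues meromorphically to $\mathbb C$. Its value at $s=0$ is a regularized count of the elements of $\Gamma$, and in this paper we ask what that count depends on.

For closed negatively curved surfaces, Dang and Rivi\`ere \cite{DR24} discovered that $\eta(0;x,y)=1/\chi$, whatever the metric and the base points. Chaubet \cite{Cha22} obtained the analogous result for surfaces with geodesic boundary. Guedes Bonthonneau, Lefeuvre and Weich \cite{GLW26} recently continued the Poincar\'e series of Anosov representations meromorphically. In \cite[Section~1.6.2]{GLW26} they formulate the expectation that the value at zero has a topological meaning, and more precisely that it is locally constant on the set of Anosov representations in the character variety. In rank one the Anosov representations are the convex cocompact ones, and the Cartan projection of $\gamma$ is the displacement $d(o,\gamma o)$ of a fixed origin $o$. We show that the expectation fails already for ${\rm PSL}_2(\mathbb C)$, and we find the formula which replaces it there.

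Let $n=2$. Then $X$ is the interior of a compact manifold $\overline X$ whose boundary components $\Sigma_1,\ldots,\Sigma_k$ are closed Riemann surfaces. Their Euler characteristics $\chi_j$ are negative and add up to $2\chi$. For $x\in\HH^3$ let $\omega_j(x)$ be the visual probability measure, seen from $x$, of the preimage of $\Sigma_j$ in the sphere at infinity. This {\it harmonic measure} descends to a harmonic function on $X$. We put $\omega=(\omega_1,\ldots,\omega_k)$ and define symmetric $k\times k$ matrices $E$ and $Q$ by
\[E_{ij}=\int_X\langle\nabla\omega_i,\nabla\omega_j\rangle\,d{\rm vol}\quad\text{and}\quad Q=\frac{1}{2\pi}E+\frac12{\rm diag}(\chi_1,\ldots,\chi_k).\]

\begin{theorema}
Let $n=2$.
\begin{itemize}
\item[(a)] If $Q$ is invertible, then for all $x,y\in\HH^3$ the function $\eta(\cdot\,;x,y)$ is holomorphic at $0$ and
\[\eta(0;x,y)=\langle Q^{-1}\omega(x),\omega(y)\rangle.\]
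\item[(b)] If $Q$ is not invertible, then there exist an integer $m\geq1$ and a non-zero symmetric matrix $M$ with $QM=0$ such that for all $x,y\in\HH^3$,
\[\lim_{s\to0}s^m\eta(s;x,y)=\langle M\omega(x),\omega(y)\rangle.\]
\item[(c)] The value $\eta(0;x,y)$ exists and is independent of $(x,y)$ if and only if $\partial\overline X$ is connected. In this case it equals $1/\chi$.
\end{itemize}
\end{theorema}

Thus the expectation is correct for all Schottky groups in ${\rm PSL}_2(\mathbb C)$. The simplest manifolds with disconnected boundary are the quasi-Fuchsian ones. For these we have $k=2$, we call $\mathcal E=E_{11}$ the {\it capacity} of $X$, and we put $u=\omega_1-\omega_2$.

\begin{cor}[Quasi-Fuchsian groups]\label{qf}
Let $S$ be a closed orientable surface of genus $g\geq2$ and let $\chi=2-2g$. For a quasi-Fuchsian representation of $\pi_1(S)$ with $\mathcal E\neq\pi(g-1)$ we have
\[\eta(0;x,y)=\frac1\chi+\frac{u(x)u(y)}{\chi+2\mathcal E/\pi}.\]
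Representations with $\mathcal E=\pi(g-1)$ exist, and for them $\eta(\cdot\,;x,x)$ has a pole at $0$ whenever $u(x)\neq0$. As a function of the quasi-Fuchsian representation, $\eta(0;o,o)$ takes every real value, and it is not constant on any non-empty open set.
\end{cor}

Conjugating a representation amounts to moving the base point. So $\eta(0;o,o)$ does not descend to the character variety, and even the set of its values on a conjugacy class varies with the class. For quasi-Fuchsian groups one can still recover $1/\chi$ by placing the base point on the set $\{u=0\}$. In general no such choice is available.

\begin{cor}\label{nobase}
There exists $\Gamma<{\rm PSL}_2(\mathbb C)$ as above such that $\eta(0;x,x)<1/\chi$ for every $x\in\HH^3$.
\end{cor}

To prove Theorem~A we write $\eta$ as a difference of two resolvent kernels of the Laplacian. We show that at $s=0$ the resolvent solves Poisson's equation under a boundary condition which ties the flux through each $\Sigma_j$ to $\chi_j$. The recursion behind this condition is the one by which Graham and Zworski \cite{GZ03} relate the scattering operator to conformal invariants of the boundary. For the role of the Euler characteristic in the divisor of the Selberg zeta function, see Patterson and Perry \cite{PP01}.

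In higher dimensions, connectedness of the boundary does not force the value to be topological. A small limit set does.

\begin{theoremb}\
\begin{itemize}
\item[(a)] Let $n\geq1$. If $\delta<1$, then for all $x,y\in\HH^{n+1}$ the function $\eta(\cdot\,;x,y)$ is holomorphic at $0$ and $\eta(0;x,y)=1/\chi$.
\item[(b)] There exist a continuous path $(\Gamma_t)_{t\in[0,1]}$ of Schottky groups acting on $\HH^4$ and a point $x\in\HH^4$ such that $\delta<1$ for $t<1$, whereas $\delta=1$ and $\eta(0;x,x)>1/\chi$ for $t=1$.
\end{itemize}
\end{theoremb}

In particular, for free groups the value at zero can be discontinuous. The proof of (a) uses a transfer operator on finite reduced words, as in Lalley \cite{Lal89}. The Euler characteristic enters through a relation among half-trees, which underlies the fact that the unit in the $K$-theory of a boundary action is annihilated by $\chi$ \cite{EM06}. The main point is to exclude a pole at zero. We do this by a positivity argument based on Crofton's formula. All our examples are in rank one, and we make no claim about Hitchin representations, which are singled out in \cite{GLW26}.

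Three further sections follow. In Section~2 we collect facts on harmonic measures, the resolvent and half-spaces. Section~3 contains the proofs of Theorem~A and the two corollaries, and Section~4 that of Theorem~B.

\section{Preliminaries}

In Sections~\ref{collar} to \ref{resolvent} we assume $n=2$. We describe the metric near infinity, derive a form of Green's formula, and express the Poincar\'e series through the resolvent. Section~\ref{crofton} concerns Crofton's formula in any dimension. The Laplacian $\Delta$ is taken to be non-negative.

\subsection{The metric near infinity}\label{collar}
Let $h_0$ be the metric of curvature $-1$ in the conformal class of $\partial\overline X$, and let $dA$ be its area form. There is a boundary defining function $\rho$ of $\overline X$ such that on a collar of $\partial\overline X$ the hyperbolic metric is $\rho^{-2}(d\rho^2+h_\rho)$, where
\[h_\rho=h_0+\rho^2h_2+\rho^4h_4\quad\text{and}\quad{\rm tr}_{h_0}h_2=1.\]
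The trace identity is the Gauss equation at infinity, see \cite{KS08}. Hence the area form of $h_\rho$ is $v\,dA$ with $v=1+\rho^2/2+O(\rho^4)$, and on the collar
\begin{equation}\label{lap}
\Delta=-(\rho\partial_\rho)^2+2\rho\partial_\rho-\frac{\rho\partial_\rho v}{v}\,\rho\partial_\rho+\rho^2\Delta_{h_\rho},\qquad\frac{\rho\partial_\rho v}{v}=\rho^2+O(\rho^4).
\end{equation}

\subsection{Harmonic measures and capacities}\label{harm}
Let $\mathcal U$ be the space of functions $w\in C^\infty(\overline X)$ which near each $\Sigma_j$ have an expansion
\[w=a_j(w)+w_2\rho^2+O(\rho^3),\]
where $a_j(w)$ is a constant and $w_2\in C^\infty(\partial\overline X)$. We write $a(w)=(a_j(w))_{j=1}^k$. For $w\in\mathcal U$ we have $|\nabla w|=O(\rho^2)$, so $w$ has finite energy.

The Poisson kernel of the upper half-space, at the point of height $h$ above $z\in\mathbb C$, is
\begin{equation}\label{poisson}
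\zeta\mapsto\frac1\pi\left(\frac{h}{h^2+|z-\zeta|^2}\right)^2.
\end{equation}
It follows that $\omega_j\in\mathcal U$ and that $a(\omega_j)$ is the $j$-th unit vector. In particular $\omega_1,\ldots,\omega_k$ are linearly independent. As $\Lambda$ has area zero, their sum is $1$.

\begin{lemma}\label{green}
If $w\in\mathcal U$ and $\Delta w$ has compact support in $X$, then for each $j$,
\[\int_X\omega_j\,\Delta w\,d{\rm vol}=(Ea(w))_j+2\int_{\Sigma_j}w_2\,dA.\]
Moreover, $E_{jj}$ is the infimum of $\int_X|\nabla\varphi|^2d{\rm vol}$ over the smooth functions $\varphi$ which equal $1$ near $\Sigma_j$ and $0$ near the other boundary components.
\end{lemma}

\begin{proof}
The outer unit normal of $\{\rho\geq\varepsilon\}$ is $-\rho\partial_\rho$, and the area form of its boundary is $\varepsilon^{-2}v\,dA$. Integrating by parts and letting $\varepsilon\to0$, for $\varphi\in\mathcal U$ we get
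\[\int_X\varphi\,\Delta w\,d{\rm vol}=\int_X\langle\nabla\varphi,\nabla w\rangle\,d{\rm vol}+2\sum_{i=1}^ka_i(\varphi)\int_{\Sigma_i}w_2\,dA.\]
With $\omega_j$ in place of $w$, this shows that $\nabla\omega_j$ is orthogonal in $L^2$ to $\nabla\varphi$ whenever $a(\varphi)=0$. Applied to $\varphi=w-\sum_ia_i(w)\omega_i$, the orthogonality gives $\int_X\langle\nabla\omega_j,\nabla w\rangle\,d{\rm vol}=(Ea(w))_j$. The first assertion now follows by taking $\varphi=\omega_j$.

The orthogonality also shows that $\omega_j$ has the least energy among the functions in $\mathcal U$ with its boundary values. Using a cutoff function of $\rho/\varepsilon$, we can make $\omega_j$ locally constant on $\{\rho\leq\varepsilon\}$ while changing its energy by $O(\varepsilon^2)$. This proves the second assertion.
\end{proof}

\subsection{The resolvent}\label{resolvent}
For ${\rm Re}\,s>\delta$ let $R(s)$ be the operator on $X$ with kernel
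\[R(s;x,y)=\sum_{\gamma\in\Gamma}G_s(d(x,\gamma y)),\quad\text{where}\quad G_s(\ell)=\frac{e^{-(s-1)\ell}}{4\pi\sinh\ell}.\]
It is holomorphic in $s$, in particular near $s=2$, and satisfies
\begin{equation}\label{res-eq}
(\Delta-s(2-s))R(s)f=f\quad\text{for }f\in C_c^\infty(X).
\end{equation}
We use the following result of Mazzeo--Melrose and Guillop\'e--Zworski.

\begin{theorem}[\cite{MM87,GZ95}, see also \cite{Gui05}]\label{mero}
The operators $\rho^{-s}R(s)$ extend to a meromorphic family, on all of $\mathbb C$, of continuous operators $C_c^\infty(X)\to C^\infty(\overline X)$.
\end{theorem}

Equation \eqref{res-eq} and the symmetry of the kernel persist under continuation. On a bounded open subset of $\HH^3\times\HH^3$, subtract from $R(s;x,y)$ the finitely many terms $G_s(d(x,\gamma y))$ which are singular there. The remainder is annihilated by the elliptic operator $\Delta_x+\Delta_y-2s(2-s)$, so it is meromorphic in $s$ with values in smooth functions. Since $G_s(\ell)-G_{s+2}(\ell)=e^{-s\ell}/(2\pi)$, we conclude that $\eta$ is meromorphic on $\mathbb C$ with values in continuous functions of $(x,y)$, and that
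\begin{equation}\label{eta-R}
\eta(s;x,y)=2\pi\left(R(s;x,y)-R(s+2;x,y)\right).
\end{equation}

\subsection{Half-spaces}\label{crofton}
Let $n\geq1$. In the hyperboloid model, an open half-space $H\subset\HH^{n+1}$ is determined by its unit normal $(\sinh t,\xi\cosh t)$, where $t\in\mathbb R$ and $\xi\in\mathbb S^n$. The measure $\cosh^nt\,dt\,d\xi$ is invariant under isometries. Crofton's formula (see \cite{Rob98}) says that for a suitable multiple $\mu$ of this measure,
\[d(z,w)=\int(1_H(z)-1_H(w))^2\,d\mu(H)\quad\text{for all }z,w\in\HH^{n+1}.\]
Expanding the squares we obtain
\begin{equation}\label{mixed}
\begin{split}
d(z,w)&+d(z',w')-d(z,w')-d(z',w)\\
&=-2\int(1_H(z')-1_H(z))(1_H(w')-1_H(w))\,d\mu(H).
\end{split}
\end{equation}

\begin{lemma}\label{two-balls}
For every $\ell>0$ there exists $C>0$ such that for all $z,w\in\HH^{n+1}$,
\[\mu\{H\colon d(z,\partial H)\leq\ell\text{ and }d(w,\partial H)\leq\ell\}\leq Ce^{-d(z,w)}.\]
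\end{lemma}

\begin{proof}
We may assume $z=(1,0)$ and $w=(\cosh D,\xi_0\sinh D)$ with $D=d(z,w)$. The two conditions read $|t|\leq\ell$ and
\[|\cosh D\sinh t-(\xi\cdot\xi_0)\sinh D\cosh t|\leq\sinh\ell.\]
The second one implies $|\tanh t-(\xi\cdot\xi_0)\tanh D|\leq\sinh\ell/\cosh D$. So for each $\xi$, the admissible $t$ lie in a subinterval of $[-\ell,\ell]$ of length $O(e^{-D})$.
\end{proof}

\section{Kleinian groups}

Throughout this section $n=2$. In Section~\ref{bc} we find the boundary condition satisfied by the resolvent at $s=0$, and in Section~\ref{pfA} we deduce Theorem~A. The two corollaries are proved in Sections~\ref{pfqf} and \ref{pfnobase}.

\subsection{The boundary condition at zero}\label{bc}
Let $m\geq0$ be the order of the pole of $\rho^{-s}R(s)$ at $s=0$, with $m=0$ if there is no pole. Put
\[R_*=\lim_{s\to0}s^mR(s).\]
By Theorem~\ref{mero} this operator maps $C_c^\infty(X)$ to $C^\infty(\overline X)$. By \eqref{res-eq}, we have $\Delta R_*f=f$ if $m=0$, and $\Delta R_*f=0$ if $m\geq1$.

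\begin{prop}\label{robin}
Let $f\in C_c^\infty(X)$ and $w=R_*f$. Then $w\in\mathcal U$ and
\[2\pi Q\,a(w)=\int_X\omega\,\Delta w\,d{\rm vol}.\]
\end{prop}

\begin{proof}
The function $F=s^m\rho^{-s}R(s)f$ is holomorphic near $s=0$ with values in $C^\infty(\overline X)$, and it equals $w$ at $s=0$. Write $F=F_0+F_1\rho+F_2\rho^2+O(\rho^3)$ on the collar. Near the boundary we have $(\Delta-s(2-s))(\rho^sF)=0$. Note that
\[\left(-(\rho\partial_\rho)^2+2\rho\partial_\rho-s(2-s)\right)\rho^{s+i}=i(2-2s-i)\rho^{s+i}.\]
By \eqref{lap}, the vanishing of the coefficients of $\rho^{s+1}$ and $\rho^{s+2}$ means that
\begin{equation}\label{recursion}
(1-2s)F_1=0\quad\text{and}\quad\Delta_{h_0}F_0=s(4F_2+F_0).
\end{equation}
At $s=0$ these equations say that $F_1=0$ and that $F_0$ is constant on each $\Sigma_j$. Hence $w\in\mathcal U$.

For small $s\neq0$, integrate the second equation in \eqref{recursion} over $\Sigma_j$ and divide by $s$. This gives $\int_{\Sigma_j}(4F_2+F_0)\,dA=0$. Since $\Sigma_j$ has area $-2\pi\chi_j$, letting $s\to0$ yields
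\[2\int_{\Sigma_j}w_2\,dA=\pi\chi_ja_j(w).\]
Substituting this into Lemma~\ref{green} completes the proof.
\end{proof}

\subsection{Proof of Theorem~A}\label{pfA}
Suppose first that $m=0$. Let $f\in C_c^\infty(X)$ and $w=R(0)f$. Proposition~\ref{robin} gives $2\pi Q\,a(w)=\int_X\omega f\,d{\rm vol}$. As the $\omega_j$ are linearly independent, the right-hand side can be any vector. So $Q$ is invertible. The function $R(2)f$ vanishes on $\partial\overline X$ by Theorem~\ref{mero}, and $\Delta R(2)f=f$. Hence $w-R(2)f$ is harmonic with boundary values $a(w)$. By the maximum principle,
\[2\pi(R(0)-R(2))f=2\pi\sum_{j=1}^ka_j(w)\omega_j=\left\langle Q^{-1}\int_X\omega f\,d{\rm vol},\ \omega\right\rangle.\]
In view of \eqref{eta-R}, this is the conclusion of (a).

Suppose now that $m\geq1$. Then $R_*\neq0$. By Proposition~\ref{robin} and the maximum principle, each function in the range of $R_*$ has the form $\sum_ja_j\omega_j$ with $Qa=0$. So $Q$ is not invertible. Since the kernel of $2\pi R_*$ is symmetric, it equals $\langle M\omega(x),\omega(y)\rangle$ for a non-zero symmetric matrix $M$ with $QM=0$. As $R(s+2)$ is holomorphic at $s=0$, \eqref{eta-R} gives the conclusion of (b).

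The two cases show that $Q$ is invertible if and only if $m=0$. This proves (a) and (b).

If $k=1$, then $\omega_1=1$, $E=0$ and $Q=\chi_1/2=\chi$, and so $\eta(0;x,y)=1/\chi$. Conversely, assume that $\eta(0;x,y)$ exists and is constant. The functions $\omega_i(x)\omega_j(y)$ are linearly independent and their sum is $1$. So $Q$ is invertible by (b), and all entries of $Q^{-1}$ are equal by (a). This forces $k=1$, and (c) follows.
\qed

\medskip

For later use we rewrite the formula in (a). Let $b$ be the probability vector with entries $b_j=\chi_j/(2\chi)$. The rows of $E$ sum to zero, so $Q$ maps $(1,\ldots,1)$ to $\chi b$. The entries of $\omega(x)-b$ also sum to zero. Therefore, if $Q$ is invertible,
\begin{equation}\label{centered}
\eta(0;x,y)=\frac1\chi+\left\langle Q^{-1}(\omega(x)-b),\ \omega(y)-b\right\rangle.
\end{equation}

\subsection{Quasi-Fuchsian groups}\label{pfqf}
We need to know which capacities occur.

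\begin{lemma}\label{range}
Every number in $(0,\pi|\chi|]$ is the capacity of a quasi-Fuchsian manifold homeomorphic to $S\times\mathbb R$.
\end{lemma}

\begin{proof}
A Fuchsian manifold has the metric $d\ell^2+\cosh^2\ell\,h$, where $h$ is a hyperbolic metric on $S$. Here $\omega_1=(1+\tanh\ell)/2$, and so
\[\mathcal E=2\pi|\chi|\int_{-\infty}^\infty\frac{d\ell}{4\cosh^2\ell}=\pi|\chi|.\]
A $K$-quasiconformal conjugacy between Kleinian groups induces a bi-Lipschitz diffeomorphism of the quotient manifolds, with constant tending to $1$ as $K\to1$ \cite[Appendix~B]{McM96}. By Lemma~\ref{green}, $\mathcal E$ is therefore continuous on quasi-Fuchsian space. This space is connected, so it remains to show that $\mathcal E$ takes arbitrarily small values.

Let $Y$ be the infinite cyclic cover of a closed hyperbolic $3$-manifold which fibers over the circle with fiber $S$, and let $p\colon Y\to\mathbb R$ be a lift of the fibration. Then $Y$ is both the algebraic and the geometric limit of a sequence of quasi-Fuchsian manifolds \cite[Chapter~3]{McM96}. Hence for every integer $L\geq1$, the set $p^{-1}[0,L]$ admits a $2$-bi-Lipschitz embedding into some quasi-Fuchsian manifold $X$ which is a homotopy equivalence. Its image separates the two ends of $X$.

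Fix a smooth function $\psi$ on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Since $|\nabla p|$ is bounded and $p^{-1}[0,L]$ has volume $O(L)$, the function $\psi(p/L)$ has energy $O(1/L)$. We transplant it to $X$ and extend it by constants. Lemma~\ref{green} then gives $\mathcal E=E_{11}=E_{22}=O(1/L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{qf}]
We have $\chi_1=\chi_2=\chi$ and $E_{11}=E_{22}=-E_{12}=\mathcal E$. The eigenvalues of $Q$ on $(1,1)$ and $(1,-1)$ are $\chi/2$ and $\chi/2+\mathcal E/\pi$ respectively. Moreover $\omega-b=(u/2,-u/2)$. So the formula follows from \eqref{centered}.

The case $\mathcal E=\pi(g-1)$ occurs by Lemma~\ref{range}. In this case $\ker Q$ is spanned by $(1,-1)$, and the limit in Theorem~A(b) is a non-zero multiple of $u(x)u(y)$. This gives the poles.

The range of $u^2$ is $[0,1)$. By Lemma~\ref{range}, $(\chi+2\mathcal E/\pi)^{-1}$ is unbounded both from above and from below. Hence every real value is attained. Finally, $u$ is real-analytic and non-constant, so $u^2$ is not constant on any open set. Since an open set of representations is stable under small conjugations, the last assertion follows.
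\end{proof}

\subsection{Proof of Corollary~\ref{nobase}}\label{pfnobase}
By \eqref{centered}, it suffices to find $\Gamma$ such that $Q$ is negative definite and $\omega(x)\neq b$ for all $x$.

Let $\varepsilon>0$ be small. By Lemmas~\ref{green} and \ref{range}, there exist a quasi-Fuchsian manifold $X_0=\Gamma_0\backslash\HH^3$ with boundary components $\Sigma^\pm$ of genus $2$, and a function $\varphi$ on $X_0$ of energy less than $\varepsilon$ which equals $1$ near $\Sigma^+$ and $0$ near $\Sigma^-$. We use the upper half-space model and write $D_t=\{\zeta\in\mathbb C\colon|\zeta|\leq t\}$. After a conjugation, $D_1$ lies in the preimage of $\Sigma^-$ and its $\Gamma_0$-translates are pairwise disjoint.

For small $\lambda>0$ let $H$ be the half-space bounded at infinity by $D_\lambda$, and let $\iota(\zeta)=\lambda^2/\zeta$. The involution $\iota$ exchanges the two sides of $\partial H$. By Klein's combination theorem \cite[Chapter~VII]{Mas88}, $\Gamma_0$ and $\iota\Gamma_0\iota$ generate their free product $\Gamma$, which is convex cocompact. The manifold $X$ consists of two copies of $X_0\setminus H$ glued along $\partial H$. Its boundary consists of the two copies $\Sigma_1$, $\Sigma_2$ of $\Sigma^+$ and a surface $\Sigma_3$ of genus $4$. Thus $b=(1/5,1/5,3/5)$.

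If $\lambda$ is small, then $\varphi$ vanishes near $H$ and extends by zero from either copy to $X$. Hence $E_{11},E_{22}<\varepsilon$. Since $\omega_3=1-\omega_1-\omega_2$, all entries of $E$ are at most $4\varepsilon$ in absolute value. So $Q$ is negative definite.

Let $x$ be a point of the first copy, lifted so that it lies outside all $\Gamma_0$-translates of $H$. Points of the domain of discontinuity of $\Gamma$ outside $\Gamma_0D_\lambda$ project to $\Sigma_1\cup\Sigma_3$, and the annulus $D_\lambda\setminus D_{\lambda^2}$ projects to $\Sigma_3$. So the preimage of $\Sigma_2$ is contained in $\Gamma_0D_{\lambda^2}$. Seen from any point outside $H$, the kernel \eqref{poisson} varies on $D_{\lambda/2}$ by a factor of at most $3^4$. Hence for each $\gamma\in\Gamma_0$, the visual measure of $\gamma D_{\lambda^2}$ from $x$ is at most $324\lambda^2$ times that of $\gamma D_{\lambda/2}$. The latter discs are pairwise disjoint, and so $\omega_2(x)\leq324\lambda^2<1/5$. By symmetry, $\omega_1<1/5$ on the second copy. Therefore $\omega$ never equals $b$.
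\qed

\section{Groups with small limit sets}

This section is devoted to Theorem~B. In Section~\ref{transfer} we continue weighted Poincar\'e series to a neighborhood of zero. In Section~\ref{invariant} we study the invariant functionals which can occur as their leading Laurent coefficient. The proof is completed in Section~\ref{pfB}.

Until then we assume $\delta<1$ and fix $x,y\in\HH^{n+1}$. The limit set is totally disconnected, so the torsion-free hyperbolic group $\Gamma$ is free. Let $A$ be a free basis and put $r=\#A$, so that $\chi=1-r$.

\subsection{A transfer operator on reduced words}\label{transfer}
We identify the elements of $\Gamma$ with reduced words. For $w\neq1$, let $w^-$ and $w'$ be the words obtained by deleting the last and the first letter respectively, and let $[w]$ be the set of words beginning with $w$. Put $D(\gamma)=d(x,\gamma y)$. The orbit map is a quasi-isometric embedding. Hence, by the Morse lemma, there exists $C_0\geq1$ such that for every reduced product $vw$,
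\begin{equation}\label{morse}
C_0^{-1}|v|-C_0\leq D(vw)-D(w)\leq C_0|v|.
\end{equation}
As $\delta<1$, we can fix $\theta>1$ with $\sum_\gamma\theta^{|\gamma|}e^{-D(\gamma)}<\infty$.

Let $\mathcal B$ be the space of functions $\varphi\colon\Gamma\to\mathbb C$ for which
\[\|\varphi\|=|\varphi(1)|+\sum_{w\neq1}\theta^{|w|}|\varphi(w)-\varphi(w^-)|<\infty.\]
The expansion
\begin{equation}\label{basis}
\varphi=\varphi(1)+\sum_{w\neq1}(\varphi(w)-\varphi(w^-))1_{[w]}
\end{equation}
identifies $\mathcal B$ with a weighted $\ell^1$-space whose basis consists of the constant $1$ and the functions $1_{[w]}$. We have $\sup|\varphi|\leq\|\varphi\|$ and $\|\varphi\psi\|\leq2\|\varphi\|\|\psi\|$. The translations $(g\varphi)(\gamma)=\varphi(g^{-1}\gamma)$ are bounded on $\mathcal B$. For $z,z'\in\HH^{n+1}$ define
\[\beta_{z,z'}(\gamma)=d(z',\gamma y)-d(z,\gamma y).\]
By \eqref{mixed} and Lemma~\ref{two-balls}, $\beta_{z,z'}(w)-\beta_{z,z'}(w^-)=O(e^{-D(w)})$. Hence $\beta_{z,z'}\in\mathcal B$.

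\begin{prop}\label{nu-mero}
There exists $\varepsilon>0$ such that the functionals
\[\nu_s(\varphi)=\sum_{\gamma\in\Gamma}e^{-sD(\gamma)}\varphi(\gamma),\qquad{\rm Re}\,s>\delta,\]
extend to a meromorphic function on $\{{\rm Re}\,s>-\varepsilon\}$ with values in $\mathcal B^*$.
\end{prop}

\begin{proof}
Put $\tau(1)=0$ and $\tau(w)=D(w)-D(w')$ for $w\neq1$. For each letter $a$, the function $\tau$ agrees with $\beta_{ax,x}$ on $[a]$. So $\tau\in\mathcal B$. Define
\[L\varphi(\gamma)=\sum_{w\colon w'=\gamma}\varphi(w)\quad\text{and}\quad L_s\varphi=L(e^{-s\tau}\varphi).\]
We have $L1_{[w]}=1_{[w']}$ for $|w|\geq2$, and $L$ maps the remaining basis vectors into their span. So $L_s$ is an entire family of bounded operators on $\mathcal B$.

Let $T_s$ be the operator which sends $1_{[w]}$ to $e^{-s\tau(w)}1_{[w']}$ for $|w|\geq2$, and the remaining basis vectors to zero. For $\psi\in\mathcal B$, the norm of $(\psi-\psi(w))1_{[w]}$ is bounded by a tail of the series defining $\|\psi\|$, so it tends to $0$ as $|w|\to\infty$. Taking $\psi=e^{-s\tau}$, we see that $L_s-T_s$ is a norm limit of operators of finite rank. Moreover,
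\[\|T_s^j\|\leq\theta^{-j}\sup\left\{\left|e^{-s(D(vw)-D(w))}\right|\colon vw\text{ reduced},\ |v|=j\right\}.\]
By \eqref{morse}, the spectral radius of $T_s$ is less than $1$ if ${\rm Re}\,s>-\varepsilon$, where $\varepsilon=C_0^{-1}\log\theta$. So $I-L_s$ is a Fredholm operator of index zero on this half-plane.

If ${\rm Re}\,s$ is large, then \eqref{morse} shows that $\sup|L_s^j\varphi|\to0$ exponentially for each bounded $\varphi$. Hence $I-L_s$ is injective, thus invertible, and
\[\nu_s(\varphi)=e^{-sD(1)}\sum_{j\geq0}L_s^j\varphi(1)=e^{-sD(1)}\left((I-L_s)^{-1}\varphi\right)(1).\]
The analytic Fredholm theorem completes the proof.
\end{proof}

\subsection{Invariant functionals}\label{invariant}
We orient the edges of the Cayley tree as $e=(\gamma,\gamma a)$ with $\gamma\in\Gamma$ and $a\in A$. The edges $e_a=(1,a)$ represent the $\Gamma$-orbits. We call $\nu\in\mathcal B^*$ {\it invariant} if $\nu(g\varphi)=\nu(\varphi)$ for all $g\in\Gamma$ and $\varphi\in\mathcal B$.

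\begin{lemma}\label{euler}
If $\nu\in\mathcal B^*$ is invariant, then $\chi\,\nu(1)=\nu(1_{\{1\}})$.
\end{lemma}

\begin{proof}
For $a\in A$, the set $a[a^{-1}]$ is the complement of $[a]$. Hence $\nu(1_{[a]})+\nu(1_{[a^{-1}]})=\nu(1)$. Summing over $a\in A$ gives $\nu(1)-\nu(1_{\{1\}})=r\nu(1)$.
\end{proof}

\begin{prop}\label{vanish}
Let $\nu\in\mathcal B^*$ be invariant. Assume that $\nu$ vanishes on finitely supported functions, and that $\nu(\beta_{y,ay})=0$ for all $a\in A$. Then $\nu=0$.
\end{prop}

\begin{proof}
Passing to real and imaginary parts, we may assume that $\nu$ is real on real functions. By Lemma~\ref{euler}, $\nu(1)=0$. For an edge $e=(\gamma,\gamma a)$ put $c_e=\nu(1_{[a]})$ and $d\varphi(e)=\varphi(\gamma a)-\varphi(\gamma)$. Removing $e$ splits the tree into two halves. By invariance, $\nu$ takes the value $c_e$ on the indicator of the half containing $\gamma a$, and $-c_e$ on that of the other half. So \eqref{basis} gives
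\begin{equation}\label{flow}
\nu(\varphi)=\sum_ec_e\,d\varphi(e)\quad\text{for }\varphi\in\mathcal B.
\end{equation}

For a half-space $H$ put $\varphi_H(\gamma)=1_H(\gamma y)$ and $b_e(H)=d\varphi_H(e)\in\{0,\pm1\}$. Define
\[P(H)=\sum_e|b_e(H)|\quad\text{and}\quad N(H)=\sum_ec_eb_e(H).\]
By Lemma~\ref{two-balls} and $\delta<1$, the function $P$ is integrable on $\{H\colon d(y,\partial H)\leq\ell\}$ for every $\ell>0$. Hence $P(H)<\infty$ for almost every $H$. For such $H$ we have $\varphi_H\in\mathcal B$ and $N(H)=\nu(\varphi_H)$. Both $P$ and $N$ are $\Gamma$-invariant, and $|N|\leq P\max_e|c_e|$.

We claim that $N=0$ almost everywhere. By \eqref{mixed} we have $d\beta_{y,ay}(e)=-2\int b_{e_a}b_e\,d\mu$. So the hypothesis and \eqref{flow} give $\int b_{e_a}N\,d\mu=0$ for all $a\in A$. Inserting $1=\sum_e|b_e|/P$ on the set $\{P>0\}$, we obtain
\[0=\sum_{a\in A}c_{e_a}\int b_{e_a}N\,d\mu=\sum_{a,a'\in A}\sum_{\gamma\in\Gamma}\int c_{e_a}b_{e_a}|b_{\gamma e_{a'}}|\frac{N}{P}\,d\mu,\]
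where the sum converges absolutely. Translating each integral by $\gamma^{-1}$ and then summing over $a$ and $\gamma$ turns this into
\[0=\sum_{a'\in A}\int|b_{e_{a'}}|\frac{N^2}{P}\,d\mu.\]
By invariance, $N$ vanishes almost everywhere on $\{P>0\}$. It also vanishes on $\{P=0\}$, and the claim follows.

Now let $w\neq1$. The orbit map extends to a homeomorphism from the boundary of the tree onto $\Lambda$. So the accumulation set $\Lambda_w$ of $[w]y$ is compact and open in $\Lambda$. As $\Lambda$ has Hausdorff dimension less than $1$, we can cover $\Lambda_w$ by finitely many open round balls in $\mathbb S^n$, each meeting $\Lambda_w$, whose radii have an arbitrarily small sum. Whenever the closures of two balls meet, we replace the two by a ball which contains both and whose radius is at most the sum of their radii. After finitely many steps we have a cover of $\Lambda_w$ by open balls whose closures are pairwise disjoint and disjoint from $\Lambda\setminus\Lambda_w$.

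These properties survive small perturbations of the balls. By the claim, we may therefore assume that the corresponding half-spaces $H_1,\ldots,H_l$ satisfy $P(H_i)<\infty$ and $\nu(\varphi_{H_i})=0$. The function $1_{[w]}-\sum_i\varphi_{H_i}$ is eventually zero along every sequence in $\Gamma$ which converges to a boundary point. So it is finitely supported, and $\nu(1_{[w]})=0$. By \eqref{basis} we conclude that $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~B}\label{pfB}
We start with (a). For $g\in\Gamma$ and $\varphi\in\mathcal B$, changing the summation variable gives
\begin{equation}\label{quasi}
\nu_s(g\varphi)=\nu_s\left(e^{-s\beta_{x,g^{-1}x}}\varphi\right)
\end{equation}
for ${\rm Re}\,s>\delta$, and hence on the half-plane in Proposition~\ref{nu-mero}. Let $m\geq0$ be the order of the pole of $\nu_s$ at $0$, and put $\nu=\lim_{s\to0}s^m\nu_s$. By \eqref{quasi}, $\nu$ is invariant. Taking $\varphi=1$ in \eqref{quasi}, we get
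\[s^m\nu_s\left(\frac{1-e^{-s\beta_{x,g^{-1}x}}}{s}\right)=0\]
for small $s\neq0$. Letting $s\to0$ shows that $\nu(\beta_{x,gx})=0$ for all $g\in\Gamma$. Since
\[\beta_{y,gy}=\beta_{x,gx}+g\beta_{x,y}-\beta_{x,y},\]
we also have $\nu(\beta_{y,gy})=0$.

Suppose $m\geq1$. For finitely supported $\varphi$ the function $s\mapsto\nu_s(\varphi)$ is entire, and so $\nu(\varphi)=0$. Proposition~\ref{vanish} then gives $\nu=0$, contrary to the definition of $m$. Hence $m=0$, and Lemma~\ref{euler} yields
\[\eta(0;x,y)=\nu_0(1)=\frac{\nu_0(1_{\{1\}})}{\chi}=\frac1\chi.\]

For (b), recall that ${\rm PSL}_2(\mathbb C)$ contains Schottky groups whose limit sets have positive one-dimensional Hausdorff measure \cite{Aka64}. The space of Schottky groups of a given rank is path-connected and contains groups with $\delta<1$. The exponent $\delta$ is continuous on it, because nearby groups have bi-Lipschitz quotients with constants close to $1$. So there is a path $(\Gamma_t)_{t\in[0,1]}$ in this space with $\delta<1$ for $t<1$ and $\delta=1$ for $t=1$. We let these groups act on $\HH^4$, preserving a copy of $\HH^3$ and each of its sides.

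Let $x\in\HH^4$ be at distance $\ell>0$ from $\HH^3$, and let $x_0$ be its orthogonal projection to $\HH^3$. For $\gamma\in\Gamma_1$ write $D=d(x,\gamma x)$ and $D_0=d(x_0,\gamma x_0)$. Then $\cosh D=\cosh^2\ell\cosh D_0-\sinh^2\ell$, and so
\[D=D_0+2\log\cosh\ell-2e^{-D_0}\tanh^2\ell+O(e^{-2D_0}).\]
Exponentiating and summing over $\gamma$, we obtain
\begin{equation}\label{shift}
(\cosh\ell)^{2s}\eta(s;x,x)=\eta(s;x_0,x_0)+2s\tanh^2\ell\cdot\eta(s+1;x_0,x_0)+s\,\Phi(s),
\end{equation}
where $\Phi$ is holomorphic on $\{{\rm Re}\,s>-1\}$.

The number of orbit points in a ball of radius $T$ is comparable to $e^{\delta T}$ \cite{Sul79}. So the meromorphic function $\eta(\cdot\,;x_0,x_0)$ has a simple pole at $\delta=1$, with residue $\kappa>0$. The manifold $\Gamma_1\backslash\HH^3$ is the interior of a handlebody, so Theorem~A(c) gives $\eta(0;x_0,x_0)=1/\chi$. By \eqref{shift},
\[\eta(0;x,x)=\frac1\chi+2\kappa\tanh^2\ell>\frac1\chi.\]
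This finishes the proof of Theorem~B.
\qed

\begin{remark}
Formula \eqref{shift} gives an independent check of the constants in Theorem~A. It applies equally to a cocompact Fuchsian group acting on $\HH^2\subset\HH^3$. In that case $\kappa=1/(2|\chi|)$ by the classical orbit count, and $\eta(0;x_0,x_0)=1/\chi$ by \cite{DR24}. Hence $\eta(0;x,x)=(1-\tanh^2\ell)/\chi$. This agrees with Corollary~\ref{qf}, since $\mathcal E=\pi|\chi|$ and $u=\pm\tanh\ell$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aka64} Akaza, T.: Poincar\'e theta series and singular sets of Schottky groups. Nagoya Math. J. {\bf 24}, 43--65 (1964)

\bibitem{Cha22} Chaubet, Y.: Poincar\'e series for surfaces with boundary. Nonlinearity {\bf 35} (2022)

\bibitem{DR24} Dang, N. V., Rivi\`ere, G.: Poincar\'e series and linking of Legendrian knots. Duke Math. J. {\bf 173} (2024)

\bibitem{EM06} Emerson, H., Meyer, R.: Euler characteristics and Gysin sequences for group actions on boundaries. Math. Ann. {\bf 334}, 853--904 (2006)

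\bibitem{GZ03} Graham, C. R., Zworski, M.: Scattering matrix in conformal geometry. Invent. Math. {\bf 152}, 89--118 (2003)

\bibitem{GLW26} Guedes Bonthonneau, Y., Lefeuvre, T., Weich, T.: The spectrum of Anosov representations. arXiv:2603.24519

\bibitem{Gui05} Guillarmou, C.: Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds. Duke Math. J. {\bf 129}, 1--37 (2005)

\bibitem{GZ95} Guillop\'e, L., Zworski, M.: Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity. Asymptotic Anal. {\bf 11}, 1--22 (1995)

\bibitem{KS08} Krasnov, K., Schlenker, J.-M.: On the renormalized volume of hyperbolic $3$-manifolds. Commun. Math. Phys. {\bf 279}, 637--668 (2008)

\bibitem{Lal89} Lalley, S. P.: Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits. Acta Math. {\bf 163}, 1--55 (1989)

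\bibitem{Mas88} Maskit, B.: {\it Kleinian groups.} Grundlehren der mathematischen Wissenschaften {\bf 287}, Springer (1988)

\bibitem{MM87} Mazzeo, R., Melrose, R.: Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature. J. Funct. Anal. {\bf 75}, 260--310 (1987)

\bibitem{McM96} McMullen, C. T.: {\it Renormalization and $3$-manifolds which fiber over the circle.} Annals of Mathematics Studies {\bf 142}, Princeton University Press (1996)

\bibitem{PP01} Patterson, S. J., Perry, P. A.: The divisor of Selberg's zeta function for Kleinian groups. Duke Math. J. {\bf 106}, 321--390 (2001)

\bibitem{Rob98} Robertson, G.: Crofton formulae and geodesic distance in hyperbolic spaces. J. Lie Theory {\bf 8}, 163--172 (1998)

\bibitem{Sul79} Sullivan, D.: The density at infinity of a discrete group of hyperbolic motions. Inst. Hautes \'Etudes Sci. Publ. Math. {\bf 50}, 171--202 (1979)

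\bibitem{Sul84} Sullivan, D.: Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups. Acta Math. {\bf 153}, 259--277 (1984)

\end{thebibliography}
\end{document}
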